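\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\Vani}{\mathrm{Vani}}

\title[Nodal and generalized singular lines: a short proof]
{On the vanishing order of Laplacian eigenfunctions at intersecting nodal
and generalized singular lines: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Cao, Diao, Liu and Zou
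that relates the vanishing order of a planar Laplacian eigenfunction to the angle
between two of its nodal, singular or generalized singular lines. We divide the
eigenfunction by $r^N$, where $N$ is the vanishing order, and set $r=0$. The
eigenvalue and the impedances drop out, and the equation $g''+N^2g=0$ is all that
remains. This one computation treats every pair of lines, every angle and every
order, without special functions or induction. It admits arbitrary bounded
impedances and turns the known lower bounds into a divisibility law. We also show
how it yields the corresponding results for edge corners and the two-measurement
uniqueness results for polygonal obstacles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
Let $\Omega\subset\R^2$ be open and connected, let $\lambda>0$, and let $u$ be a
complex-valued solution of
\begin{equation}\label{eq:eig}
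-\Delta u=\lambda u\quad\mbox{in }\Omega .
\end{equation}
We call $u$ a Laplacian eigenfunction, although nothing is prescribed on
$\partial\Omega$. Such a function is real-analytic. By the classical work of
Hartman and Wintner \cite{HW} and Bers \cite{Bers}, it resembles a homogeneous
harmonic polynomial near each of its zeros. In particular, the nodal curves of a
real eigenfunction meet at equal angles; see Cheng \cite{Cheng}.

Cao, Diao, Liu and Zou \cite{CDLZ} studied the wider situation in which $u$
satisfies a Dirichlet, Neumann or Robin condition on each of two intersecting
segments. Their main theorem bounds the vanishing order at the intersection from
below in terms of the arithmetic of the angle, and they used it to identify
polygonal scatterers from two measurements. Three-dimensional versions were
obtained in \cite{CDLZ3,CDLZ4}. Our purpose is to prove the theorem of
\cite{CDLZ} as simply as possible.

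\subsection{Motivation and discussion of the proof}
We use the terminology of \cite{CDLZ}. All numbered references to that paper are
to its arXiv version.

\begin{definition}
Let $\Gamma\subset\Omega$ be a segment with unit normal $\nu$. It is a
\emph{nodal line} of $u$ if $u=0$ on $\Gamma$. Suppose instead that
\begin{equation}\label{eq:robin}
\partial_\nu u+\eta u=0\quad\mbox{a.e. on }\Gamma
\end{equation}
for a complex-valued $\eta\in L^\infty(\Gamma)$. Then $\Gamma$ is a
\emph{singular line} if $\eta\equiv0$, and a \emph{generalized singular line}
otherwise. A pair of such lines is \emph{mixed} if exactly one of them is nodal,
and \emph{unmixed} if both or neither are.
\end{definition}

\begin{definition}
The \emph{vanishing order} $\Vani(u;\bx_0)$ is the lowest degree that occurs in
the Taylor series of $u$ at $\bx_0$. By analyticity, it is $+\infty$ exactly when
$u\equiv0$ in $\Omega$.
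\end{definition}

The proof in \cite{CDLZ} has three parts. Irrational angles between two nodal or
two singular lines are handled by repeated reflection. Orders up to three are
handled by testing the equation against complex geometrical optics solutions.
Higher orders are reached, for constant $\eta$, by expanding $u$ in Bessel
functions, deriving recursions for the coefficients, and solving a $2\times2$
system at each step of an induction. In \cite[Section~2]{CDLZ3} an induction of
this kind is run on its own, and that is the simplest earlier method we know for
the complete statement. It still needs the wave expansion, the power series of
the Bessel functions and a separate recursion for each type of line.

None of this is required. In polar coordinates, the eigenvalue enters only
through $r^2\lambda$ and the impedance only through $r\eta$. Both disappear when
we divide $u$ by $r^N$ and set $r=0$, and we are left with a vibrating string on
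the interval between the two lines. The only tools are Taylor's formula in one
variable, the polar form of $\Delta$, and the solution of $g''+N^2g=0$.

We claim no novelty for the idea of looking at the leading term. It underlies
\cite{HW,Bers,Cheng}, and for two nodal lines the result is essentially contained
in those papers; see Mukherjee and Saha \cite{MS} for nodal hypersurfaces. The
reduction to an eigenvalue problem in the angle, in which lower-order terms play
no part, is the first step of Kondrat'ev's theory of corners \cite{Kon}. That a
Robin condition acts as a Neumann condition to leading order is used at boundary
points by Gittins and Helffer \cite[Appendix~B]{GH} and by B\'erard and Helffer
\cite{BH}, and at polygonal corners in \cite{CGHLY}. Our contribution is to show
that an elementary form of this idea proves the whole theorem of \cite{CDLZ}, in
a stronger form. We use no result of these papers, and not even the description
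of homogeneous harmonic polynomials.

The results are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proof}. Section~\ref{sec:disc} examines the hypotheses and
extends the proof to higher dimensions. Section~\ref{sec:inv} treats the
application to inverse scattering.

\section{Rational and irrational intersections and the vanishing order}
\label{sec:main}

After a rigid motion and a shortening of the segments, we may assume that the
closed disk of radius $h$ about $\bz$ lies in $\Omega$ and that, in polar
coordinates, the two lines are
\[
\Gamma^-=\{0\le r\le h,\ \theta=0\},\qquad
\Gamma^+=\{0\le r\le h,\ \theta=\alpha\pi\},\qquad \alpha\in(0,2).
\]
Throughout, $u$ solves \eqref{eq:eig}, and each of $\Gamma^\pm$ is a nodal,
singular or generalized singular line of $u$. The two impedances are unrelated
and need not be continuous. The condition $u(\bz)=0$ below is automatic if one of
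the lines is nodal.

\begin{theorem}\label{th:main}
Suppose that $u\not\equiv0$ and $u(\bz)=0$, and let $N=\Vani(u;\bz)$. Then
\begin{equation}\label{eq:main}
N\alpha\in\Z\quad\mbox{if the pair is unmixed},\qquad
N\alpha\in\tfrac12+\Z\quad\mbox{if the pair is mixed}.
\end{equation}
\end{theorem}

The statements of \cite{CDLZ} are contained in the next two corollaries.

\begin{corollary}\label{co:rat}
Let $u(\bz)=0$, $\alpha\in(0,1)$ and $n\ge2$. Then $\Vani(u;\bz)\ge n$ in each of
the following cases, where $p$ and $q$ denote integers:
\begin{enumerate}
\item the pair is unmixed, and $\alpha\neq q/p$ whenever $1\le q<p\le n-1$;
\item the pair is mixed, and $\alpha\neq(2q+1)/(2p)$ whenever $0\le q<p\le n-1$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{co:irr}
Let $\alpha$ be irrational. Then $\Vani(u;\bz)=0$ if $u(\bz)\ne0$, and $u\equiv0$
in $\Omega$ if $u(\bz)=0$. If both lines are singular, then
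$u(\bx)=u(\bz)J_0(\sqrt\lambda\,|\bx|)$ in $\Omega$, where $J_0$ is the Bessel
function of order zero.
\end{corollary}

\begin{remark}
Corollary~\ref{co:rat}(1) contains Theorems 3.1, 3.2, 3.3 and 3.6 of \cite{CDLZ},
and Corollary~\ref{co:rat}(2) contains Theorems 3.5 and 3.7. The conclusion
there, that $u$ vanishes up to the order $n$, is the lower bound
$\Vani(u;\bz)\ge n$. Taking $n=3$ gives Theorems 5.10 and 5.11, which concern
$C^1$ impedances. Corollary~\ref{co:irr} contains Theorems 2.1, 2.4 and 4.1--4.4.
\end{remark}

\begin{remark}
Theorem~\ref{th:main} gives more than lower bounds. Let $\alpha=a/b$ in lowest
terms. For an unmixed pair, $N$ must be a multiple of $b$. For a mixed pair, $b$
must be even and $N$ must be an odd multiple of $b/2$. Thus a mixed pair with $b$
odd forces $u\equiv0$, although the angle is rational.
\end{remark}

\section{Proofs of the results in Section~\ref{sec:main}}\label{sec:proof}

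\begin{proof}[Proof of Theorem~\ref{th:main}]
Regard $u$ as a smooth function of $(r,\theta)\in[0,h]\times\R$. The order
$N\ge1$ is the least integer with $\partial_r^Nu(0,\cdot)\not\equiv0$, so
Taylor's formula in $r$ gives
\begin{equation}\label{eq:w}
u=r^Nw,\qquad
w(r,\theta)=\frac1{(N-1)!}\int_0^1(1-t)^{N-1}(\partial_r^Nu)(tr,\theta)\,\mathrm dt .
\end{equation}
Hence $w$ is smooth up to $r=0$, and $g:=w(0,\cdot)\not\equiv0$. We have
$r^2\Delta=(r\partial_r)^2+\partial_\theta^2$, and
$\partial_\nu=\pm r^{-1}\partial_\theta$ on $\Gamma^\pm$. In the left column
below we write the hypotheses in terms of $w$, and in the right column we let
$r\to0$, using that $\eta$ is bounded:
\begin{equation}\label{eq:table}
\begin{array}{lrcr}
\mbox{equation \eqref{eq:eig}:}
 &\partial_\theta^2w+(r\partial_r+N)^2w+\lambda r^2w=0
 &\ \Longrightarrow\ & g''+N^2g=0,\\[3pt]
\mbox{on a nodal line:} & w=0&\Longrightarrow& g=0,\\[3pt]
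\mbox{on a line with \eqref{eq:robin}:}
 &\pm\partial_\theta w+r\eta w=0&\Longrightarrow& g'=0.
\end{array}
\end{equation}
By the condition at $\theta=0$, the function $g$ is a nonzero multiple of
$\sin N\theta$ if $\Gamma^-$ is nodal, and of $\cos N\theta$ otherwise. The
condition at $\theta=\alpha\pi$ then reads $\sin N\alpha\pi=0$ for an unmixed
pair and $\cos N\alpha\pi=0$ for a mixed pair. This is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:rat}]
Suppose that $p:=\Vani(u;\bz)\le n-1$. Since $0<p\alpha<p$, relation
\eqref{eq:main} gives $p\alpha=q$ with $1\le q<p$ in case (1), and
$p\alpha=q+\frac12$ with $0\le q<p$ in case (2). Both are excluded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:irr}]
No integer $N\ge1$ satisfies \eqref{eq:main}, so $u(\bz)=0$ implies $u\equiv0$.
If both lines are singular, apply this to $u-u(\bz)J_0(\sqrt\lambda\,|\bx|)$.
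This function solves \eqref{eq:eig} and vanishes at $\bz$. Its normal derivative
vanishes on $\Gamma^\pm$, because the subtracted term is radial.
\end{proof}

\section{Discussions about the hypotheses and the scope of the proof}
\label{sec:disc}

\subsection{Sharpness and the condition $u(\bz)=0$}
Every order allowed by \eqref{eq:main} occurs. Indeed,
$J_N(\sqrt\lambda\,r)\sin N\theta$ has vanishing order $N$ and is zero on
$\Gamma^-$. The line $\Gamma^+$ is nodal for it if $N\alpha\in\Z$, and singular
if $N\alpha\in\frac12+\Z$. In particular, the angle alone does not determine the
order, and the inequality in Corollary~\ref{co:rat} cannot be made an equality.

The condition $u(\bz)=0$ cannot be omitted. The plane wave
$e^{\mathrm i\sqrt\lambda\,\bx\cdot\bd}$, $|\bd|=1$, has no zeros, and it
satisfies \eqref{eq:robin} on every line with the constant
$\eta=-\mathrm i\sqrt\lambda\,\bd\cdot\nu$.

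The boundedness of $\eta$ was used only to ensure that $r\eta\to0$. This cannot
be weakened to $r\eta=O(1)$. For any $\alpha\neq1$, the function
$J_1(\sqrt\lambda\,r)\sin\theta$ has order one, is zero on $\Gamma^-$, and
satisfies \eqref{eq:robin} on $\Gamma^+$ with $\eta=\mp r^{-1}\cot\alpha\pi$.

\subsection{Localization and edge corners}
A feature of the low-order argument in \cite[Section~5]{CDLZ} is that it uses $u$
only between the two lines. Our proof has this feature at all orders. It applies
without change to a solution that is given only for $0\le\theta\le\alpha\pi$, is
$C^\infty$ in $(r,\theta)\in[0,h]\times[0,\alpha\pi]$, and vanishes to a finite
order $N\geq1$ at $r=0$.

The proof is also insensitive to the dimension. Write the points of $\R^d$,
$d\ge3$, as $(r\cos\theta,r\sin\theta,\by)$, and let $Y\subset\R^{d-2}$ be an open
ball. Nodal, singular and generalized singular faces are defined as for lines.

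\begin{proposition}\label{pr:edge}
Let $u\not\equiv0$ solve $-\Delta u=\lambda u$ in a connected open subset of
$\R^d$ containing $\{r\le h\}\times Y$. Suppose that each face
$\Gamma^\pm\times Y$ is nodal, singular or generalized singular, and that $u=0$ on
the edge $\{\bz\}\times Y$. Let $N$ be the least integer such that
$\partial_r^Nu|_{r=0}$ is not identically zero as a function of $(\theta,\by)$.
Then \eqref{eq:main} holds, and $u$ vanishes to order at least $N$ at every point
of the edge.
\end{proposition}

\begin{proof}
We have $N\ge1$ by assumption, and $N<\infty$ by analyticity. Define $w$ by
\eqref{eq:w}, with $\by$ as a parameter. The factorization $u=r^Nw$ proves the
last assertion. Choose $\by$ such that $g:=w(0,\cdot,\by)\not\equiv0$. The first
row of \eqref{eq:table} gains the term $r^2\Delta_{\by}w$, which vanishes at
$r=0$. The third row gives $|\partial_\theta w|\le\|\eta\|_\infty\, r|w|$ almost
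everywhere on the face, hence everywhere by continuity. So the right column of
\eqref{eq:table} is unchanged, and \eqref{eq:main} follows as before.
\end{proof}

Consequently the lower bounds of Corollary~\ref{co:rat} hold at every point of
the edge. For $d=3$ and constant impedances, such bounds were proved in
\cite[Section~2]{CDLZ3} by means of spherical harmonics.

\section{Unique identifiability for inverse scattering problems}\label{sec:inv}

For completeness, we show that Theorem~\ref{th:main} also supplies what is needed
in the application. The argument of this section, including the device of
combining two waves, is that of \cite[Section~8]{CDLZ}.

By a \emph{polygonal obstacle} we mean a finite union $D$ of bounded open
polygons with disjoint closures, such that $\R^2\setminus\overline D$ is
connected. Each edge carries either the condition $u=0$ or a condition
\eqref{eq:robin} with $\eta\in L^\infty$ and $\Im\eta\ge0$. Fix $k>0$ and distinct
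unit vectors $\bd_1,\bd_2$. Let $u_\ell=e^{\mathrm ik\bx\cdot\bd_\ell}+u_\ell^s$,
$\ell=1,2$, be the total fields. They solve $-\Delta u_\ell=k^2u_\ell$ outside
$\overline D$ and satisfy the conditions on the edges, and $u_\ell^s$ is
radiating. We use two standard facts \cite{CK}. A radiating solution tends to zero
at infinity. If its far-field pattern is zero, then it vanishes outside a large
disk (Rellich's lemma).

\begin{theorem}\label{th:inv}
Let $D$ and $\widetilde D$ be polygonal obstacles with the same far-field
patterns for $\bd_1$ and $\bd_2$. Let $G$ be the unbounded component of
$\R^2\setminus\overline{D\cup\widetilde D}$, and suppose that a vertex $\bx_c$ of
$\widetilde D$ lies in $\partial G\setminus\overline D$. Then
\begin{enumerate}
\item the angle of $\widetilde D$ at $\bx_c$ is a rational multiple of $\pi$;
\item $\widetilde u_2\nabla\widetilde u_1-\widetilde u_1\nabla\widetilde u_2$
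tends to zero at $\bx_c$, where $\widetilde u_\ell$ are the total fields of
$\widetilde D$.
\end{enumerate}
Hence, if (1) or (2) fails at each vertex of $\widetilde D$, and likewise for
$D$, then $D$ and $\widetilde D$ have the same convex hull.
\end{theorem}

\begin{proof}
By Rellich's lemma and analyticity, $u_\ell=\widetilde u_\ell$ in $G$. Take a disk
$B$ centred at $\bx_c$ so small that it misses $\overline D$ and that
$B\setminus\overline{\widetilde D}$ is a sector. This sector is connected and
meets $G$, so it lies in $G$. Thus $u_1$ and $u_2$ satisfy the boundary
conditions of $\widetilde D$ on two segments $\Gamma^\pm$ issuing from $\bx_c$,
and so do their linear combinations. We are in the setting of
Section~\ref{sec:main}, with $\Omega=\R^2\setminus\overline D$ and $\alpha\ne1$.

Choose $(c_1,c_2)\neq(0,0)$ such that $c_1u_1+c_2u_2$ vanishes at $\bx_c$. If
$\alpha$ is irrational, this combination is identically zero by
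Corollary~\ref{co:irr}. Letting $t\to\infty$ along $\bx=t(\bd_1-\bd_2)$, we get
$c_1+c_2e^{-\mathrm ikt|\bd_1-\bd_2|^2}\to0$, which is impossible. This proves (1).

For (2), we must show that $v=u_2(\bx_c)u_1-u_1(\bx_c)u_2$ has
$\nabla v(\bx_c)=0$. If one of $\Gamma^\pm$ is nodal, then $v\equiv0$. Otherwise
the pair is unmixed and $v(\bx_c)=0$. Since $\alpha\notin\Z$,
Theorem~\ref{th:main} excludes $\Vani(v;\bx_c)=1$.

Finally, suppose that the convex hulls differ. After exchanging the obstacles if
necessary, some linear function has a larger maximum on $\overline{\widetilde D}$
than on $\overline D$. That maximum is attained at a vertex $\bx_c$ of
$\widetilde D$, and the open half-plane where the function exceeds it lies in
$G$. Hence $\bx_c\in\partial G\setminus\overline D$, and both (1) and (2) hold
at $\bx_c$.
\end{proof}

Parts (1) and (2) give the corner exclusion results in Theorems 8.3 and 8.6 of
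\cite{CDLZ}, now for bounded impedances. For polygons with a constant positive
impedance, Hu and Vashisth \cite{HV} proved uniqueness with a single incident
wave by a different method, based on reflection.

\end{document}
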